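\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{Parabolic Anderson model with random conductances:\\
a short proof of the formula for the Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
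\maketitle

\begin{abstract}
Consider the equation $\partial u/\partial t=\Delta^\cK u+\xi u$ on $\Z^d$, where $\Delta^\cK$ is the
Laplacian with conductances $\cK$, and $\xi$ is white noise, a finite or infinite system of independent
random walks, or a reversible spin-flip system. Erhard, den Hollander and Maillard proved that if $\cK$
is close to each of its values on arbitrarily large boxes, then the annealed Lyapunov exponents satisfy
\[
\lambda_p(\cK)=\sup\{\lambda_p(\kappa)\colon \kappa\in\Supp(\cK)\},\qquad p\in\N.
\]
We give a short and self-contained proof that handles all these environments, all initial conditions,
and finite and infinite exponents at once. An exponential weight identifies $p\lambda_p(\cK)$ with the
top of a spectrum. This quantity is monotone, lower semicontinuous and translation invariant in $\cK$,
and the formula follows. The last two properties also yield the lower bound of the same authors on the
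quenched exponent.

\medskip\noindent
{\it MSC 2020.} Primary 60H25, 60K35; Secondary 47D08, 82C44.\\
{\it Key words and phrases.} Parabolic Anderson equation, random conductances, Lyapunov exponents,
Feynman-Kac semigroup, exponential weights.
\end{abstract}


\section{Introduction and main results}
\label{S1}

Erhard, den Hollander and Maillard~\cite{EdHM} determined how the moments of the parabolic Anderson
model in a dynamic random environment grow when the diffusion constant is replaced by a field of
conductances. The purpose of this note is to prove their theorem by a much shorter route. After
recalling the setting, we state the results in Section~\ref{S1.3} and compare the two proofs in
Section~\ref{S1.4}.

\subsection{The model}
\label{S1.1}

A \emph{conductance field} $\cK$ assigns a number $\cK(e)=\cK(x,y)=\cK(y,x)$ to each nearest-neighbour
edge $e=\{x,y\}$ of $\Z^d$. Its set of values $\Supp(\cK)$ is always assumed to satisfy
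\[
0<\kappa_*:=\inf\Supp(\cK)\le\kappa^*:=\sup\Supp(\cK)<\infty .
\]
The constant field with value $\kappa$ is denoted by $\kappa$. With
$\Delta^\cK f(x)=\sum_{y\sim x}\cK(x,y)[f(y)-f(x)]$, the equation of interest is
\begin{equation}
\label{pam}
\frac{\partial}{\partial t}u(x,t)=\Delta^\cK u(x,t)+\xi(x,t)u(x,t),\qquad u(x,0)=u_0(x),
\qquad x\in\Z^d,\ t\ge0,
\end{equation}
where $0\le u_0\le1$ and $u_0\not\equiv0$. Let $X$ be the random walk with generator $\Delta^\cK$, and
let $E_x$ be its expectation when $X(0)=x$. Except for white noise, $u$ is the Feynman-Kac solution
\begin{equation}
\label{FK}
u(x,t)=E_x\Big[e^{\int_0^t\xi(X(s),t-s)\,ds}\,u_0(X(t))\Big]
=\sum_{y\in\Z^d}u_0(y)\,E_y\Big[e^{\int_0^t\xi(X(s),s)\,ds}\,\delta_x(X(t))\Big].
\end{equation}
The second equality comes from reversing the path of $X$, whose jump rates are symmetric. The field
$\cK$ is fixed, and $\PP$ and $\EE$ refer to $\xi$ alone.

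\subsection{The dynamic random environments}
\label{S1.2}

The following environments are considered in \cite{EdHM}.

\head{(I) White noise.} $\xi(x,t)=\frac{\partial}{\partial t}W(x,t)$ for independent standard Brownian
motions $W(x,\cdot)$. In this case $u$ is the It\^o solution of \eqref{pam} given by Picard iteration.
Its moments of any fixed order are bounded on $\Z^d\times[0,T]$ for every $T$.

\head{(IIa) Finitely many random walks.} $\xi(x,t)=\sum_{k=1}^n\delta_x(Y_k(t))$, where
$Y_1,\dots,Y_n$ are independent simple random walks with jump rate $2d\rho>0$, all started at $0$.

\head{(IIb) Infinitely many random walks.} $\xi(x,t)$ counts the particles at $(x,t)$ in a system of
independent simple random walks with jump rate $2d$. The initial law $\mu$ is the product of Poisson
distributions with mean $\nu\in(0,\infty)$.

\head{(III) Spin-flip systems.} $\xi$ is a translation-invariant, attractive, ergodic and reversible
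spin-flip system on $\{0,1\}^{\Z^d}$, started from its equilibrium $\mu$. (In \cite{EdHM}, translation
invariance of this dynamics is recorded in Section~1.3 and used in Section~3.2.)

\medskip
All that we use about (IIb) and (III) is that $\xi$ is a non-negative, right-continuous, stationary and
reversible Markov process whose law is invariant under translations of $\Z^d$.

\subsection{Lyapunov exponents}
\label{S1.3}

The annealed exponents and the quenched exponent are, respectively,
\begin{equation}
\label{lyap}
\lambda_p(\cK)=\lim_{t\to\infty}\frac1{pt}\log\EE\big[u(0,t)^p\big],\quad p\in\N,
\qquad\qquad \lambda_0(\cK)=\lim_{t\to\infty}\frac1t\log u(0,t).
\end{equation}

\begin{definition}
The field $\cK$ has the \emph{clustering property} if, for each $\kappa\in\Supp(\cK)$ and $\delta>0$,
there are arbitrarily large cubes on all of whose edges $|\cK-\kappa|<\delta$.
\end{definition}

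\noindent
The definition in \cite{EdHM} also restricts the distance of the cubes to the origin, which we do not
need. Put $(\tau_v\cK)(x,y)=\cK(x+v,y+v)$. Taking $v_j$ to be the centre of a cube of radius $j$ for
$\delta=1/j$, we see that clustering provides, for each $\kappa\in\Supp(\cK)$, sites $v_j\in\Z^d$ with
\begin{equation}
\label{orbit}
\lim_{j\to\infty}(\tau_{v_j}\cK)(e)=\kappa\qquad\text{for every edge }e.
\end{equation}

The main theorem of \cite{EdHM} is contained in the following statement.

\begin{theorem}
\label{th:ann}
Let $\xi$ be one of {\rm(I)--(III)} and let $p\in\N$.
\begin{itemize}
\item[\rm(a)] For every $\cK$ the limit $\lambda_p(\cK)$ exists, possibly equal to $+\infty$, and does not
depend on $u_0$. The map $\cK\mapsto\lambda_p(\cK)$ is non-increasing and convex, and
\begin{equation}
\label{lip}
\lambda_p(\cK)\le\lambda_p(\cK')+4d\,\|\cK-\cK'\|_\infty .
\end{equation}
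In particular, this map is either identically infinite, or finite and continuous.
\item[\rm(b)] If $\cK$ has the clustering property, then, with infinite values allowed,
\begin{equation}
\label{main}
\lambda_p(\cK)=\sup\{\lambda_p(\kappa)\colon\kappa\in\Supp(\cK)\}=\lambda_p(\kappa_*).
\end{equation}
\end{itemize}
\end{theorem}

\noindent
The word ``non-decreasing'' in the statement in \cite{EdHM} is a misprint for ``non-increasing'', which
is what Section~2.3 of that paper proves and uses.

The idea behind (b) also gives the quenched theorem of \cite{EdHM}.

\begin{theorem}
\label{th:que}
Let $u_0=\delta_0$. Let $\xi$ be a measurable real-valued field, stationary and ergodic under space-time
translations, with $\EE[e^{\beta\xi(0,0)}]<\infty$ for all $\beta\in\R$. Then the limit $\lambda_0(\cK)$
exists a.s.\ and in mean, possibly equal to $+\infty$, and $\lambda_0(\kappa)$ is non-random. If $\cK$ has
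the clustering property, then a.s.
\[
\lambda_0(\cK)\ge\sup\{\lambda_0(\kappa)\colon\kappa\in\Supp(\cK)\}.
\]
\end{theorem}

\subsection{Discussion and outline}
\label{S1.4}

{\bf 1.} The only earlier proof of \eqref{main} that we know of is the one in \cite{EdHM}. There the
upper bound comes from four variational formulas for $u_0\equiv1$. The lower bound is proved for
$u_0=\delta_0$, by confining the walks to a slowly growing box, discretising $\cK$ and applying
Girsanov's formula. The two initial conditions are matched through a shape theorem for each
environment, which for (III) rests on correlation inequalities. Case (IIb) requires in addition a
coupling lemma and the results of G\"artner and den Hollander~\cite{GdH}, and is split according to
whether the exponent is finite. Of all this we keep one variational formula, which we prove in full.

\head{2.} Two observations account for the saving. First, the variational formula gives the lower bound
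as well, because a finitely supported test function can be translated into a cube where $\cK$ is almost
constant. Second, the usual estimate for the walks leaving a large box, which needs a bound on the
potential, can be replaced by conjugation with an exponential weight. The weight commutes with the
potential and with the generator of the environment, so the unbounded case (IIb) takes no extra work.

\head{3.} The tools are classical. For constant conductances, spectral representations of $\lambda_p$
are due to Carmona and Molchanov~\cite{CM} for white noise, to G\"artner, den Hollander and
Maillard~\cite[Proposition 2.2.1]{GdHM07} for bounded reversible environments, and to Castell, G\"un and
Maillard~\cite[Proposition 2.1]{CGM} for (IIa). Lemma~\ref{lem:mom} and the lower bound in
Proposition~\ref{prop:spec} are adapted from these works, and the truncation of the potential appears in
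\cite{EdHM}. Exponential weights go back to Combes and Thomas~\cite{CT}. They are a standard way to show
that spectra and growth rates on $L^q$ do not depend on $q$; see Simon~\cite[Section B5]{S} for this
phenomenon and Bauer, Hua and Keller~\cite{BHK} for graphs. Translating test functions is the usual way
to locate the spectrum of a random operator, as in Kunz and Souillard~\cite{KS}. In the quenched case,
existence by superadditivity is taken from \cite{GdHM12}, and \cite[Section 4.2]{EdHM} uses Fatou's lemma
to get semicontinuity in the constant $\kappa$. We apply it to the whole field $\cK$.

\head{4.} Attractiveness and ergodicity of $\xi$ play no role in our proof of Theorem~\ref{th:ann}. It
therefore also covers, for instance, symmetric simple exclusion started from a Bernoulli measure.

\head{Outline.} Section~\ref{S2} identifies $\lambda_p(\cK)$ as a spectral quantity, and
Section~\ref{S3} deduces Theorem~\ref{th:ann}. Section~\ref{S4}, which is independent of these two
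sections, proves Theorem~\ref{th:que}.


\section{Annealed Lyapunov exponents: existence and spectral representation}
\label{S2}

In Section~\ref{S2.1} we write the moments in a form common to all four environments. No case
distinction is made after that. Section~\ref{S2.2} computes their growth rate.

\subsection{A common formula for the moments}
\label{S2.1}

Fix $p\in\N$, and set $n=0$ outside case (IIa). Let $Z=(X_1,\dots,X_p,Y_1,\dots,Y_n)$ consist of $p$
copies of $X$ and $n$ simple random walks with jump rate $2d\rho$, all independent. Its states are
written $z=(x,y)\in(\Z^d)^p\times(\Z^d)^n$, and $|\cdot|$ is the $\ell^1$-norm. Thus $Z$ is a
nearest-neighbour walk on $\Z^{d(p+n)}$, with generator
\[
A^\cK f(z)=\sum_{z'\sim z}q(z,z')[f(z')-f(z)],
\]
where $q(z,z')=q(z',z)>0$ and $\sum_{z'\sim z}q(z,z')\le r:=2d(p\kappa^*+n\rho)$.

In cases (IIb) and (III) let $\eta_t=\xi(\cdot,t)$. In cases (I) and (IIa) let $\eta_t$ be the constant
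process on a one-point space, with $\mu$ the unit mass. So $(\eta_t)$ is always reversible with respect
to a probability measure $\mu$. We take it independent of $Z$, and write $\mathbf E_{\eta,z}$ for the
expectation of the pair started at $(\eta,z)$. Define the non-negative potential
\[
V(\eta,z)=
\begin{cases}
\sum_{i<j}\one\{x_i=x_j\}&\text{in case (I)},\\
\sum_{i,k}\one\{x_i=y_k\}&\text{in case (IIa)},\\
\sum_i\eta(x_i)&\text{in cases (IIb) and (III)},
\end{cases}
\]
and put $a(z)=\delta_0(y)\prod_{i=1}^pu_0(x_i)$ and $b(z)=\delta_0(x)$, where $\delta_0(y)=1$ if $n=0$.

\begin{lemma}
\label{lem:mom}
For all $t\ge0$, as an identity in $[0,\infty]$,
\begin{equation}
\label{mom}
M(t):=\EE\big[u(0,t)^p\big]
=\int\mu(d\eta)\sum_z a(z)\,\mathbf E_{\eta,z}\Big[e^{\int_0^tV(\eta_s,Z_s)\,ds}\,b(Z_t)\Big].
\end{equation}
\end{lemma}

\begin{proof}
For (IIa), (IIb) and (III), multiply $p$ copies of the last expression in \eqref{FK} at $x=0$, and
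average over $\xi$ using Tonelli's theorem. For (I), It\^o's formula shows that
$m(x,t)=\EE[\prod_iu(x_i,t)]$ solves $\partial m/\partial t=(A^\cK+V)m$ with $m(\cdot,0)=a$. The matrix
$A^\cK+V$ is symmetric and acts boundedly on $\ell^\infty$. Hence
$M(t)=(e^{t(A^\cK+V)}a)(0)=\sum_za(z)(e^{t(A^\cK+V)}b)(z)$, which is \eqref{mom} by the Feynman-Kac
formula.
\end{proof}

\subsection{Spectral representation}
\label{S2.2}

Let $\cH=\bigoplus_zL^2(\mu)$ be the real Hilbert space of functions $f(\eta,z)$ with inner product
$\langle f,g\rangle=\sum_z\int fg\,d\mu$. By reversibility, the $L^2(\mu)$-generator of $(\eta_t)$ is
self-adjoint and non-positive. Let $L$ be the direct sum over $z$ of copies of this generator. We never
need its explicit form, only that
\begin{equation}
\label{comm}
\text{multiplication by a bounded function of $z$ preserves $\Dom(L)$ and commutes with $L$.}
\end{equation}
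Since $A^\cK$ is bounded and symmetric, the operators
\[
H_N^\cK=L+A^\cK+V\wedge N,\qquad N\in\N,
\]
are self-adjoint on $\Dom(L)$ and bounded above. The top of the spectrum of $H^\cK_N$ is
\begin{equation}
\label{RR}
\Lambda_N(\cK)=\sup\big\{\langle f,H_N^\cK f\rangle\colon f\in\Dom(L),\ \|f\|=1\big\}.
\end{equation}
It is non-decreasing in $N$, and we put $\Lambda(\cK)=\sup_N\Lambda_N(\cK)$.

\begin{proposition}
\label{prop:spec}
For every $\cK$ and $u_0$, $\lim_{t\to\infty}\frac1t\log M(t)=\Lambda(\cK)$.
\end{proposition}

Besides the spectral theorem, the proof uses two textbook facts, in which we drop $\cK$ from the
notation. The first is the Feynman-Kac formula for a bounded potential,
\begin{equation}
\label{FKN}
(e^{tH_N}f)(\eta,z)=\mathbf E_{\eta,z}\Big[e^{\int_0^t(V\wedge N)(\eta_s,Z_s)\,ds}f(\eta_t,Z_t)\Big],
\qquad f\in\cH.
\end{equation}
The second is the bounded perturbation theorem \cite[Theorem III.1.3]{EN}: since
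$\|e^{tH_N}\|=e^{t\Lambda_N}$, every bounded operator $B$ satisfies
\begin{equation}
\label{pert}
\|e^{t(H_N+B)}\|\le e^{t(\Lambda_N+\|B\|)},\qquad t\ge0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:spec}]
The functions $a_N=a\one\{|z|\le N\}$ and $b_N=b\one\{|z|\le N\}$ belong to $\cH$. By \eqref{mom},
\eqref{FKN} and monotone convergence,
\begin{equation}
\label{mono}
\langle a_N,e^{tH_N}b_N\rangle\uparrow M(t)\qquad\text{as }N\to\infty.
\end{equation}

\head{Step 1: Upper bound.} Fix $\varepsilon>0$ and consider the weight
\[
w(z)=\exp\{\varepsilon(|x|\wedge N)-\varepsilon(|y|\wedge N)\}.
\]
Both $w$ and $w^{-1}$ are bounded, so \eqref{comm} gives $wH_Nw^{-1}=H_N+B$, where
\[
(Bf)(\eta,z)=\sum_{z'\sim z}q(z,z')\Big[\frac{w(z)}{w(z')}-1\Big]f(\eta,z').
\]
The bracket is at most $e^\varepsilon-1$ in absolute value. As $q$ is symmetric, all absolute row and
column sums of $B$ are at most $r(e^\varepsilon-1)$, and hence so is $\|B\|$. Next, $a_N$ is supported on
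$\{y=0,\,|x|\le N\}$ and $b_N$ on $\{x=0,\,|y|\le N\}$, so both $w^{-1}a_N$ and $wb_N$ are bounded by
$e^{-\varepsilon|z|}$. By Cauchy-Schwarz and \eqref{pert},
\[
\langle a_N,e^{tH_N}b_N\rangle=\big\langle w^{-1}a_N,\,e^{t(H_N+B)}\,wb_N\big\rangle
\le e^{t[\Lambda+r(e^\varepsilon-1)]}\sum_ze^{-2\varepsilon|z|}.
\]
The sum is finite, and the right-hand side does not depend on $N$. Letting $N\to\infty$, then
$t\to\infty$, then $\varepsilon\downarrow0$, we obtain $\limsup_{t\to\infty}\frac1t\log M(t)\le\Lambda$.

\head{Step 2: Lower bound.} Take $N$ so large that $a_N\not\equiv0$. Let $f\in\cH$ be a bounded function
with $\|f\|=1$ that vanishes for all but finitely many $z$. Since $V\ge0$ and $Z$ is irreducible,
\eqref{FKN} gives
\[
(e^{H_N}a_N)(\eta,z)\ge\mathbf E_{\eta,z}[a_N(Z_1)]>0,
\]
and the middle term does not depend on $\eta$. The same holds for $b_N$. So there is a $c>0$ such that
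$e^{H_N}a_N\ge c|f|$ and $e^{H_N}b_N\ge c|f|$. The operators $e^{tH_N}$ are self-adjoint and preserve
positivity. Therefore, by \eqref{mono}, for $t\ge1$,
\[
M(t+2)\ge\big\langle e^{H_N}a_N,\,e^{tH_N}e^{H_N}b_N\big\rangle
\ge c^2\big\langle|f|,e^{tH_N}|f|\big\rangle
\ge c^2\langle f,e^{tH_N}f\rangle\ge c^2\langle f,e^{H_N}f\rangle^t,
\]
where the last step is Jensen's inequality for the spectral measure of $f$. It follows that
$\liminf_{t\to\infty}\frac1t\log M(t)\ge\log\langle f,e^{H_N}f\rangle$. The functions $f$ in question are
dense in the unit sphere of $\cH$, so the supremum of the right-hand side over $f$ is
$\log\|e^{H_N}\|=\Lambda_N$. Now let $N\to\infty$.
\end{proof}


\section{Annealed Lyapunov exponents: proof of Theorem~\ref{th:ann}}
\label{S3}

By Proposition~\ref{prop:spec}, $\lambda_p(\cK)$ exists and equals $\Lambda(\cK)/p$, which does not involve
$u_0$. It remains to see how $\Lambda$ depends on $\cK$.

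\head{Step 1: Variational formula and part (a).} Let $\cD$ be the set of unit vectors in $\Dom(L)$ that
vanish for all but finitely many $z$. For $f\in\Dom(L)$, \eqref{comm} shows that $f_R=f\one\{|z|\le R\}$
satisfies $f_R\to f$ and $Lf_R\to Lf$ as $R\to\infty$. So the supremum in \eqref{RR} may be restricted to
$\cD$. Summation by parts then gives
\begin{equation}
\label{var}
\Lambda(\cK)=\sup_{N\in\N,\ f\in\cD}\Big\{\langle f,H_N^0f\rangle-\sum_e\cK(e)D_f(e)\Big\}.
\end{equation}
Here $H_N^0$ is $H_N^\cK$ with all $\cK(e)$ set to zero, and for an edge $e=\{v,v'\}$,
\[
D_f(e)=\sum_{i=1}^p\ \sum_{z\colon x_i=v}\int\big[f(\eta,z^{i,v'})-f(\eta,z)\big]^2\,\mu(d\eta)\ge0,
\]
where $z^{i,v'}$ is $z$ with $x_i$ changed to $v'$. Only finitely many $D_f(e)$ are non-zero. Moreover,
$\sum_eD_f(e)\le4dp$, because $(\alpha-\beta)^2\le2\alpha^2+2\beta^2$ and each $z$ occurs in $2dp$ of the
differences.

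Thus $\Lambda$ is a supremum of affine functions of $\cK$, each of which is non-increasing, is
$4dp$-Lipschitz for $\|\cdot\|_\infty$, and depends on finitely many edges. This proves (a). It also shows
that $\Lambda$ is lower semicontinuous under edgewise convergence.

\head{Step 2: Translation invariance and part (b).} For $v\in\Z^d$ put
$(Sf)(\eta,z)=f(\eta(\cdot-v),z+v)$, where $v$ is added to all $p+n$ components of $z$, and translations act
trivially on the one-point space. Since the law of $(\eta_t)$ is translation invariant, $S$ is unitary and
commutes with $L$. By inspection, $S$ commutes with $V\wedge N$ and $SA^\cK=A^{\tau_v\cK}S$. Hence
$H_N^\cK$ and $H_N^{\tau_v\cK}$ are unitarily equivalent, and $\Lambda(\tau_v\cK)=\Lambda(\cK)$.

Now let $\cK$ have the clustering property. For $\kappa\in\Supp(\cK)$, \eqref{orbit} and lower
semicontinuity give
\[
\Lambda(\kappa)\le\liminf_{j\to\infty}\Lambda(\tau_{v_j}\cK)=\Lambda(\cK).
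\]
This is the first inequality in
\[
\sup_{\kappa\in\Supp(\cK)}\Lambda(\kappa)\le\Lambda(\cK)\le\Lambda(\kappa_*)
\le\sup_{\kappa\in\Supp(\cK)}\Lambda(\kappa).
\]
The second is monotonicity. The third follows from
$\Lambda(\kappa_*)\le\Lambda(\kappa)+4dp(\kappa-\kappa_*)$ by letting $\kappa$ tend to $\kappa_*$ within
$\Supp(\cK)$. This proves \eqref{main} and completes the proof of Theorem~\ref{th:ann}.\qed


\section{Quenched Lyapunov exponent: proof of Theorem~\ref{th:que}}
\label{S4}

We again write the exponent as a supremum, and then use translations and semicontinuity. Fix
$C\ge\kappa^*$. All conductance fields below are bounded by $C$.

\head{Step 1: Existence.} For $0\le s<t$ let
\[
U_{s,t}(x,y)=E_x\Big[e^{\int_0^{t-s}\xi(X(h),s+h)\,dh}\,\delta_y(X(t-s))\Big],
\qquad \sigma(s,t)=\int_s^t[\xi(0,h)-2dC]\,dh .
\]
By \eqref{FK}, $u(0,t)=U_{0,t}(0,0)$. The variables $U_{s,t}(x,y)$ are a.s.\ positive, and by Jensen's
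inequality their mean is at most $\EE[e^{(t-s)\xi(0,0)}]<\infty$. The Markov property gives
\begin{equation}
\label{CK}
U_{s,t}(x,y)\ge U_{s,h}(x,v)\,U_{h,t}(v,y),\qquad s<h<t,
\end{equation}
and the path that stays at $0$ gives $\log U_{s,t}(0,0)\ge\sigma(s,t)$. So the process
$g^\cK(s,t)=\log U_{s,t}(0,0)-\sigma(s,t)$ is stationary, superadditive, non-negative and integrable.

For such a process, Kingman's theorem \cite[Section 1.5]{K} states that $g^\cK(0,k)/k$ converges a.s.\
along the integers to $\sup_k\frac1k\EE[g^\cK(0,k)\mid\cI]$, where $\cI$ is the invariant $\sigma$-field of
the unit time shift. The means converge to the mean of the limit, and if the latter is finite, then the
convergence holds in $L^1$. All this extends to real times, since $g^\cK(0,t)$ is non-decreasing in $t$. By
the ergodic theorem, $\sigma(0,t)/t$ converges a.s.\ and in $L^1$ to some $\bar\sigma$, which does not
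depend on $\cK$. Hence the quenched limit exists and equals
\begin{equation}
\label{qsup}
\lambda_0(\cK,\xi)=\bar\sigma+\sup_{k\in\N}\frac1k\,\EE\big[g^\cK(0,k)\mid\cI\big].
\end{equation}

\head{Step 2: Translations.} Fix $v\in\Z^d$ and $s>0$, and let $\theta_{v,s}\xi=\xi(\cdot+v,\cdot+s)$. By
\eqref{CK}, for $t>s$,
\[
u(0,t+1)\ge U_{0,s}(0,v)\,U_{s,t}(v,v)\,U_{t,t+1}(v,0).
\]
The middle factor is $u(0,t-s)$ for the pair $(\tau_v\cK,\theta_{v,s}\xi)$. The laws of the outer factors do
not depend on $t$, so their logarithms divided by $t$ tend to zero in probability. Therefore
\begin{equation}
\label{qshift}
\lambda_0(\cK,\xi)\ge\lambda_0(\tau_v\cK,\theta_{v,s}\xi)\qquad\text{a.s.}
\end{equation}
If $\tau_v\cK=\cK$, then both sides have the same law and hence agree a.s. By ergodicity,
$\lambda_0(\kappa)$ is non-random. (Taking $v=0$ shows the same for every $\cK$ when the time shifts alone
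are ergodic.)

\head{Step 3: Semicontinuity.} Describe a path on $[0,k]$ by its successive sites $x_0,\dots,x_l$ and its
jump times. With respect to counting measure on the former and Lebesgue measure on the latter, the law of
$X$ has density
\[
\prod_{i=1}^l\cK(x_{i-1},x_i)\,\exp\Big\{-\int_0^k\sum_{y\sim X(h)}\cK(X(h),y)\,dh\Big\}.
\]
For each path this is a continuous function of finitely many conductances. Let $\kappa\in\Supp(\cK)$ and
$\cK_j=\tau_{v_j}\cK$ with $v_j$ as in \eqref{orbit}. Fatou's lemma gives
$\liminf_jg^{\cK_j}(0,k)\ge g^\kappa(0,k)$. The conditional Fatou lemma and \eqref{qsup} then give
$\liminf_j\lambda_0(\cK_j,\xi)\ge\lambda_0(\kappa)$ a.s. By \eqref{qshift} and stationarity, every
$\ell<\lambda_0(\kappa)$ satisfies
\[
\PP\big(\lambda_0(\cK,\xi)\le\ell\big)\le\PP\big(\lambda_0(\cK_j,\xi)\le\ell\big)\longrightarrow0
\qquad\text{as }j\to\infty.
\]
So $\lambda_0(\cK,\xi)\ge\lambda_0(\kappa)$ a.s. As $\Supp(\cK)$ is countable, the theorem follows.\qed


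\end{document}
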